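# Random polytopes and floating bodies: the sharp threshold, in every direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_N$ be independent copies of an arbitrary random vector $X$ in $\mathbb R^n$, and let $Q(t)$ be the upper $q$-quantile of $|\langle X,t\rangle|$. We prove that if $Nq\ge\lambda n$ with $\lambda>1$, then with high probability $\max_i|\langle X_i,t\rangle|\ge\rho(\lambda)Q(t)$ for all $t$. Here $\rho(\lambda)>0$ and $1-\rho(\lambda)=e^{-(2+o(1))\lambda}$. The threshold $\lambda=1$ and the exponent $2$ are optimal. This gives a sharp form of the theorem of Guédon, Krahmer, Kümmerle, Mendelson and Rauhut that a random polytope contains a multiple of the polar of a floating body. Earlier distribution-free results either lost a factor $\log(1/q)$ in the sample size or controlled only the convex envelope of $Q$. The proof rests on a leave-one-out inequality for the volume of an intersection of slabs.

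## 1. Introduction

Throughout, $n\ge2$, and $X_1,X_2,\dots$ are independent copies of a random vector $X$ in $\mathbb R^n$ on a complete probability space. The letter $C$ denotes absolute constants, $|K|$ is the volume of $K$, and
$$P_N=\operatorname{absconv}(X_1,\dots,X_N),\qquad I(y)=y-1-\log y .$$
For $0<q<1$ put
$$Q(t)=\max\{s\ge0:\mathbb P(|\langle X,t\rangle|\ge s)\ge q\},\qquad D_q=\{x:\langle x,t\rangle\le Q(t)\text{ for all }t\}.$$
We study the event
$$\mathcal A_\rho=\Big\{\max_{i\le N}|\langle X_i,t\rangle|\ge\rho\,Q(t)\text{ for all }t\in\mathbb R^n\Big\}.$$
Comparing support functions shows that $\mathcal A_\rho$ implies $P_N\supset\rho D_q$.

Two related sets appear in the literature, the floating body and the Tukey depth region:
$$K_p=\{t:\mathbb P(\langle X,t\rangle\ge1)\le e^{-p}\},\qquad T_\alpha=\{x:\mathbb P(\langle X-x,t\rangle\ge0)\ge\alpha\text{ for all }t\}.$$
If $X$ is symmetric and $q=2e^{-p}$, then $K_{p'}\subset\{Q<1\}\subset K_p$ for every $p'>p$. Since $D_q=\{Q<1\}^\circ$, this gives $K_p^\circ\subset D_q\subset K_{p'}^\circ$. In the symmetric case also $D_q=T_{q/2}$.

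### Known results

* Guédon, Krahmer, Kümmerle, Mendelson and Rauhut [GKKMR] consider symmetric $X$ satisfying a small-ball condition and an $L_r$ condition. For $p=\beta\log(eN/n)$ with $0<\beta<1$, they prove $P_N\supset\frac12K_p^\circ$ with probability at least $1-2\exp(-cN^{1-\beta}n^\beta)$. They need $N\ge c_0n$, where $c_0$ depends on $\beta$ and on the constants in the two conditions. Their proof gives an estimate in every direction, as in $\mathcal A_{1/2}$.

* The $\varepsilon$-net theorem [HW] gives $\mathcal A_1$ with high probability for every $X$ when $Nq\ge Cn\log(2/q)$. It was applied to random polytopes by Naszódi [N], and by Pafis and Tziotziou [PT], who obtain the inclusion of the depth region at level $(n/N)^\beta$ for all distributions.

* The best distribution-free result without the logarithm that I know of is due to Hayakawa, Lyons and Oberhauser [HLO]. For symmetric $X$, they prove $\operatorname{conv}(X_1,\dots,X_N)\supset(1-\varepsilon)T_\alpha$ with probability at least $1-e^{-u}$ if
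$$N\alpha\ge\max\{12n,\ 2n\log(1/\varepsilon)+2u\}.\tag{1}$$
With $\alpha=q/2$, this requires $Nq\ge24n$ and $Nq\ge4n\log(1/\varepsilon)$.

The last result does not give $\mathcal A_\rho$. The inclusion $P_N\supset\rho D_q$ sees only the convex envelope of $Q$, which can be far smaller than $Q$. For example, if $X$ has i.i.d. symmetric $r$-stable coordinates with $r<1$, then $Q(t)=c\|t\|_r$, while the support function of $D_q$ is $c\|t\|_1$. If each coordinate of $X$ is nonzero with probability less than $q$, then $D_q=\{0\}$ and the inclusion says nothing.

### New results

**Theorem 1.** Let $X$ be any random vector in $\mathbb R^n$, and let $\lambda=Nq/n$.

(a) If $0<\delta\le1$ and $\lambda\ge1+\delta$, then $\mathbb P(\mathcal A_{\delta^3/90})\ge1-e^{-\delta^2n/21}$.

(b) If $\lambda\ge6$, then $\mathbb P(\mathcal A_{1/2})\ge1-e^{-Nq/30}$.

(c) If $\lambda\ge3$ and $0<\varepsilon<1$, then $\mathbb P(\mathcal A_{1-\varepsilon})\ge1-(C\lambda^3)^n\,\varepsilon^{-(n-1)/2}e^{-Nq}$.

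In the notation of [GKKMR], part (b) gives the following for every symmetric $X$ and every $1\le p\le\log(N/3n)$. With probability at least $1-\exp(-Ne^{-p}/15)$,
$$\max_i|\langle X_i,t\rangle|\ge\tfrac12\ \text{ for all }t\notin K_p,\qquad\text{and}\qquad P_N\supset\tfrac12K_p^\circ .$$

To state optimality, let $\rho_*(\lambda)$ be the supremum of those $\rho\ge0$ for which $\mathbb P(\mathcal A_\rho)\to1$ as $n\to\infty$, uniformly over all $X,N,q$ with $Nq\ge\lambda n$.

**Theorem 2.** We have $\rho_*(\lambda)>0$ if and only if $\lambda>1$. For $\lambda\ge3$,
$$\tfrac12e^{-2\lambda}\le1-\rho_*(\lambda)\le C\lambda^6e^{-2\lambda}.$$
The same holds if $X$ is required to be symmetric and $\mathcal A_\rho$ is replaced by $\{P_N\supset\rho D_q\}$.

So even for the inclusion alone, the constants $24$ and $4$ above are replaced by the optimal values $1$ and $1/2$. I do not determine the order of $\rho_*(\lambda)$ as $\lambda\downarrow1$.

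The next theorem treats the ordinary convex hull.

**Theorem 3.** Let $0<\varepsilon<1$.

(a) Suppose $X$ is symmetric and $\lambda=Nq/n\ge8$. With probability at least $1-(2/\varepsilon)^ne^{-4nI(\lambda/8)}$, every $t$ with $Q(t)>0$ satisfies $\max_i\langle X_i,t\rangle\ge(1-\varepsilon)Q(t)$.

(b) Let $X$ be arbitrary, $0<\alpha<1$ and $N\alpha\ge n$. Suppose $T_\alpha$ is nonempty, with centroid $c$ in its affine hull. Then $\operatorname{conv}(X_1,\dots,X_N)\supset c+(1-\varepsilon)(T_\alpha-c)$, except with probability at most
$$\min\{e\,\varepsilon^{-n},\ C^n\varepsilon^{-(n-1)/2}\}\;e^{-nI(N\alpha/n)}.$$

Part (b) contains the theorem of [HLO] and needs no symmetry. It lowers the threshold $12$ in (1) to $1$, and the coefficient $2$ of $n\log(1/\varepsilon)$ to $1/2+o(1)$. Both values are optimal (Section 6). Unlike the other results here, part (b) follows by combining known tools, chiefly the one-point estimate of [HLO].

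Finally, the method controls all order statistics from both sides. Put
$$F(t,s)=N\,\mathbb P(|\langle X,t\rangle|>s),\qquad \widehat F(t,s)=\#\{i\le N:|\langle X_i,t\rangle|>s\}.$$

**Theorem 4.** Let $X$ be arbitrary, $0<\varepsilon<1$, $u>0$ and $\Delta=C\varepsilon^{-1}(n\log^2(2/\varepsilon)+u)$. With probability at least $1-2e^{-u}$, for all $t\in\mathbb R^n$,
$$F(t,1+\varepsilon)\le(1+\varepsilon)\widehat F(t,1)+\Delta,\qquad \widehat F(t,1+\varepsilon)\le(1+\varepsilon)F(t,1)+\Delta .$$

The error $\Delta$ does not depend on $N$. The usual VC bounds [LLS] need no dilation, but their error contains $n\log(N/n)$.

**Method.** We show that a uniform random point of the polar of $P_N$ violates a fresh constraint about as rarely as a point determined by only $n$ samples would. We then pass to all points of the polar by a change of measure. The recursion in Section 3 is modelled on the one-point recursion of [HLO], in the tradition of Clarkson and Shor [CS]. The change of measure is the PAC-Bayesian idea [M, HG].

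## 2. A leave-one-out volume inequality

We use the following standard facts. A one-dimensional marginal of the uniform measure on a convex body has a log-concave density. Its tail function is therefore log-concave, and its hazard rate is nondecreasing. "Symmetric" always means symmetric about the origin.

**Lemma 5.** Let $W$ be uniform on a symmetric convex body, let $x\neq0$, and put $Y=\langle x,W\rangle$ and $G(s)=\mathbb P(|Y|>s)$.

(i) For $s\ge0$, $G(bs)\le G(s)^b$ if $b\ge1$, and $G(bs)\ge G(s)^b$ if $0<b\le1$.

(ii) If $|y|\ge1$, then $\mathbb P(|y+Y|>1)\ge|y|/(1+|y|)$.

(iii) If $Y'$ is an independent copy of $Y$ and $0<\eta\le\frac12$, then $\mathbb P((1-\eta)|Y'|>\eta|Y|)\ge1-\eta$.

*Proof.* (i) The function $G(s)=2\mathbb P(Y>s)$ is log-concave on $[0,\infty)$, and $G(0)=1$.

(ii) The density of $Y$ is even and nonincreasing on $[0,\infty)$. So the mass of $[|y|-1,|y|+1]$ is at most $2/(|y|+1)$ times the mass of $[0,|y|+1]$, which is at most $1/2$.

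(iii) Let $b=\eta/(1-\eta)$. Since $G(|Y|)$ is uniform on $[0,1]$, the probability in question is
$$\mathbb E\,G(b|Y|)\ge\mathbb E\,G(|Y|)^b=\frac1{1+b}=1-\eta.\qquad\square$$

**Lemma 6.** Let $B\subset\mathbb R^n$ be a symmetric convex body and $x_1,\dots,x_j\in\mathbb R^n$. For sets $S_i$ as below, let $V=B\cap S_1\cap\dots\cap S_j$. Let $V^{(i)}$ be the same intersection without $S_i$, and put $a_i=1-|V|/|V^{(i)}|$.

(i) If $S_i=\{v:|\langle x_i,v\rangle|\le1\}$, then $\sum_ia_i\le n$.

(ii) If $S_i=\{v:\langle x_i,v\rangle\le1\}$, then $\sum_ia_i\le2n$.

*Proof.* Only indices with $a_i>0$ matter, and always $a_i<1$.

(i) For $0<\eta<1$ let
$$A_i=\{v\in V^{(i)}:1<|\langle x_i,v\rangle|\le1+\eta\}.$$
A point of $A_i$ violates the $i$-th constraint and no other. So the $A_i$ are pairwise disjoint subsets of $(1+\eta)V\setminus V$. Apply Lemma 5(i) to $V^{(i)}$, where $G(1)=a_i$, and use $1-a^\eta\ge\eta(1-a)$:
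$$|A_i|\ge(a_i-a_i^{1+\eta})|V^{(i)}|\ge\eta a_i(1-a_i)|V^{(i)}|=\eta a_i|V|.$$
Hence $\eta\sum_ia_i\le(1+\eta)^n-1$. Divide by $\eta$ and let $\eta\to0$.

(ii) Let $c$ be the centroid of $V$ and $h_i=1-\langle x_i,c\rangle>0$. Let $\varphi_i$ be the density of $Y_i=\langle x_i,W_i\rangle$, where $W_i$ is uniform on $V^{(i)}$. It is continuous at $1$, because $\mathbb P(Y_i>1)=a_i\in(0,1)$.

The sets $\{v\in V^{(i)}:1<\langle x_i,v\rangle\le1+\eta h_i\}$ are pairwise disjoint subsets of $(c+(1+\eta)(V-c))\setminus V$. Comparing volumes as $\eta\to0$ gives
$$\sum_i\frac{h_i\varphi_i(1)}{1-a_i}\le n.$$
Monotonicity of the hazard rate gives $\varphi_i(y)\le\varphi_i(1)/a_i$ for $y\le1$. Conditionally on $Y_i\le1$, the nonnegative variable $1-Y_i$ therefore has mean $h_i$ and density at most $b_i=\varphi_i(1)/(a_i(1-a_i))$. This forces $h_i\ge1/(2b_i)$. So the $i$-th summand is at least $a_i/2$. $\square$

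Since $(1-a)^m\ge1-ma$, for every integer $m\ge1$ we obtain
$$\sum_{i=1}^j|V^{(i)}|^{-m}\ge(j-d)\,|V|^{-m},\qquad d=\begin{cases}mn&\text{for slabs,}\\2mn&\text{for half-spaces.}\end{cases}\tag{2}$$

## 3. A moment inequality

Let $Z$ be a Borel subset of a Euclidean space. Suppose that each $x\in\mathbb R^n$ either *accepts* or *rejects* each $z\in Z$, according to a Borel rule. Put
$$r(z)=\mathbb P(X\text{ rejects }z).$$
For $j\ge0$, let $f_j(x_1,\dots,x_j;z)\ge0$ be Borel, symmetric in the $x_i$, and zero unless all the $x_i$ accept $z$. Let $\nu_j$ be the random measure on $Z$ with Lebesgue density $f_j(X_1,\dots,X_j;\cdot)$.

We say that $(\nu_j)$ has *degree* $d\in\{1,2,\dots\}$ and *mass* $H$ if always $\nu_j(Z)\le H$ and, whenever all the $x_i$ accept $z$,
$$(j-d)f_j(x_1,\dots,x_j;z)\le\sum_{i=1}^jf_{j-1}\big((x_l)_{l\ne i};z\big).\tag{3}$$

**Lemma 7.** Suppose $(\nu_j)$ has degree $d$ and mass $H$.

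(i) For integers $d\le k\le N$,
$$\mathbb E\int(1-r)^{-(N-k)}\,d\nu_N\le H\binom Nd\Big/\binom kd .$$

(ii) Let $0<a<1$, $Na\ge d$ and $\kappa>0$. Outside an event of probability at most $(H/\kappa)e^{-dI(Na/d)}$, every probability measure $\sigma$ with $\kappa\sigma\le\nu_N$ satisfies $\int r\,d\sigma<a$.

*Proof.* (i) Let $g_j(z)=\mathbb Ef_j(X_1,\dots,X_j;z)$. Inequality (3) becomes valid for all $x_1,\dots,x_j$ if the $i$-th summand is multiplied by $\mathbf 1\{x_i\text{ accepts }z\}$. Taking expectations and using independence gives
$$g_j\le\frac j{j-d}(1-r)\,g_{j-1}\qquad(j>d).$$
Iterate from $j=N$ down to $j=k+1$, and use $\prod_{j=k+1}^N\frac j{j-d}=\binom Nd/\binom kd$ and $\int g_k\le H$. The set $\{r=1\}$ contributes nothing, since $g_N$ vanishes there.

(ii) Take $k=\lfloor d/a\rfloor$. If some $\sigma$ has $\kappa\sigma\le\nu_N$ and $\int r\,d\sigma\ge a$, then Jensen's inequality gives
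$$\int(1-r)^{-(N-k)}d\nu_N\ge\kappa(1-a)^{-(N-k)}.$$
By (i) and Markov's inequality, the probability of this is at most $H/\kappa$ times
$$\prod_{j=k+1}^N\frac{1-a}{1-d/j}\le\exp\Big(-\sum_{j=k+1}^N\Big(a-\frac dj\Big)\Big)\le\exp\Big(-\int_{d/a}^N\Big(a-\frac dy\Big)dy\Big)=e^{-dI(Na/d)}.\tag{4}$$
$\square$

**Basic example.** Let $B$ be a Euclidean ball centred at $0$, and set
$$V_j=\{v\in B:|\langle X_i,v\rangle|\le1\text{ for all }i\le j\}.$$
Let $Z=B^m$, and let $x$ accept $(v_1,\dots,v_m)$ if $|\langle x,v_l\rangle|\le1$ for all $l$. By (2), the uniform probability measures on the products $V_j^m$ have degree $mn$ and mass $1$. If the absolute values are dropped throughout, they have degree $2mn$.

## 4. Proof of Theorem 1

For $L>1$ let
$$\mathcal F_L=\{\text{some }t\in V_N\text{ satisfies }\mathbb P(|\langle X,t\rangle|\ge L)\ge q\}.$$
These events increase with the ball $B$. By homogeneity of $Q$, their union contains the complement of $\mathcal A_{1/L}$. It therefore suffices to bound $\mathbb P(\mathcal F_L)$ uniformly in $B$.

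### Parts (a) and (b)

Use the basic example with $m=1$, and fix $0<\theta<1$ with $\theta L\ge1$. Suppose $t$ witnesses $\mathcal F_L$. Let $\sigma$ be the uniform probability measure on $\theta t+(1-\theta)V_N$. This set lies in $V_N$, so $(1-\theta)^n\sigma\le\nu_N$.

Apply Lemma 5(ii) to the body $(1-\theta)V_N$. It shows that each $x$ with $|\langle x,t\rangle|\ge L$ rejects a $\sigma$-random point with probability at least $\theta L/(1+\theta L)$. By Fubini's theorem, $\int r\,d\sigma\ge q\theta L/(1+\theta L)$. Lemma 7(ii) now gives
$$\mathbb P(\mathcal F_L)\le(1-\theta)^{-n}\exp\Big(-nI\Big(\frac{\lambda\theta L}{1+\theta L}\Big)\Big),\tag{5}$$
provided that the argument of $I$ is at least $1$.

For (a), take $\theta=\delta^2/30$ and $L=90/\delta^3$. The argument of $I$ is at least $3(1+\delta)/(3+\delta)\ge1+\delta/2$. Moreover $I(1+\delta/2)\ge\delta^2/12$ and $-\log(1-\theta)\le\delta^2/29$. Since $\frac1{12}-\frac1{29}\ge\frac1{21}$, part (a) follows.

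For (b), take $\theta=1/2$ and $L=2$. We need $I(\lambda/2)-\log2\ge\lambda/30$. At $\lambda=6$ this reads $2-\log6\ge0.2$, which is true. For $\lambda\ge6$ the left side has derivative at least $1/3$, so part (b) follows.

### Part (c)

To obtain the sharp exponent we replace the uniform measure by one built from Macbeath regions. We use the following covering theorem.

> **Theorem** (Arya, da Fonseca and Mount [AFM, Theorem 1]). Let $K\subset\mathbb R^n$ be a symmetric convex body and $0<\tau\le1$. Then $K$ can be covered by at most $C^n\tau^{-(n-1)/2}$ sets of the form $y+S$, where each $S$ is a symmetric convex body and $y+2S\subset(1+\tau)K$.

**The measures.** Put $\tau=\varepsilon/2$ and $L=(1+\tau)^2$, so that $1/L\ge1-\varepsilon$. Let
$$Z=\{(v,w):v\in B,\ v\pm w\in(1+\tau)B\}.$$
Say that $x$ accepts $(v,w)$ if
$$|\langle x,v\rangle|\le1\quad\text{and}\quad|\langle x,v\rangle|+|\langle x,w\rangle|\le1+\tau.$$
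For $v\in V_j$, let $M_j(v)=\{w:v\pm w\in(1+\tau)V_j\}$. The points accepted by all of $X_1,\dots,X_j$ are exactly those with $v\in V_j$ and $w\in M_j(v)$. On this set give $\nu_j$ the density $|M_j(v)|^{-2}$.

For fixed $v$, the body $M_j(v)$ is the intersection of the symmetric convex body $\{w:v\pm w\in(1+\tau)B\}$ with the slabs
$$\{w:|\langle X_i,w\rangle|\le1+\tau-|\langle X_i,v\rangle|\},\qquad i\le j.$$
These slabs have positive width, and deleting $X_i$ deletes just the $i$-th one. By (2), the family $(\nu_j)$ has degree $2n$.

To bound the mass, apply the covering theorem to $V_j$. If $v\in V_j\cap(y+S)$, then $M_j(v)\supset S$. Each covering set therefore contributes at most $1$ to
$$\nu_j(Z)=\int_{V_j}\frac{dv}{|M_j(v)|}.$$
So the family has mass $H=C^n\tau^{-(n-1)/2}$.

**The change of measure.** Suppose $t$ witnesses $\mathcal F_L$. Put $t_0=t/(1+\tau)$, $M=M_N(t_0)$ and $\eta=1/\lambda\le1/3$. Let $U,U'$ be independent and uniform on $M$, and let $\sigma$ be the law of
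$$(v,w)=(t_0+\eta U,\ (1-\eta)U').$$
Since $\eta\le1/(2+\tau)$,
$$v=(1-\eta)t_0+\eta(t_0+U)\in\Big(\frac{1-\eta}{1+\tau}+\eta(1+\tau)\Big)V_N\subset V_N.$$
We also have
$$(1-\eta)M\subset M_N(v)\subset(1+\eta)M.$$
The first inclusion follows from the convexity and symmetry of $M$. For the second, let $w'\in M_N(v)$ and note that
$$t_0\pm\frac{w'}{1+\eta}=\frac{(v\pm w')+\eta(t_0-U)}{1+\eta}\in(1+\tau)V_N.$$

On its support, $\sigma$ has density $(\eta(1-\eta))^{-n}|M|^{-2}$. By the inclusions above, $\nu_N$ has density at least $(1+\eta)^{-2n}|M|^{-2}$ there. Hence $\kappa\sigma\le\nu_N$ with $\kappa=(3\eta/8)^n$.

If $|\langle x,t\rangle|\ge L$, then
$$|\langle x,v\rangle|+|\langle x,w\rangle|\ge1+\tau-\eta|\langle x,U\rangle|+(1-\eta)|\langle x,U'\rangle|.$$
By Lemma 5(iii), such an $x$ rejects $(v,w)$ with probability at least $1-\eta$. Thus $\int r\,d\sigma\ge a:=(1-\eta)q$. Since $Na=(\lambda-1)n\ge2n$, Lemma 7(ii) gives
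$$\mathbb P(\mathcal F_L)\le H\Big(\frac{8\lambda}3\Big)^ne^{-2nI((\lambda-1)/2)}=H\Big(\frac{2e^3\lambda(\lambda-1)^2}{3}\Big)^ne^{-Nq}.$$
This proves (c). $\square$

## 5. Proof of Theorem 3

**(a)** Use the half-space version of the basic example with $m=2$, which has degree $4n$. Put $L=1/(1-\varepsilon)$ and $\theta=2/(L+1)$. Then $\theta L-(1-\theta)=1$ and $1-\theta\ge\varepsilon/2$.

As in Section 4, it suffices to bound the probability that some $t\in V_N$ has $\mathbb P(\langle X,t\rangle\ge L)\ge q/2$. Given such a $t$, let $\sigma$ be the law of $(\theta t+(1-\theta)W,W')$, where $W,W'$ are independent and uniform on $V_N$. Then $(\varepsilon/2)^n\sigma\le\nu_N$.

Suppose $\langle x,t\rangle\ge L$. Then $x$ rejects this pair if $\langle x,W\rangle>-1$, and $-x$ rejects it if $\langle x,W'\rangle<-1$. The probabilities of these two events sum to $1$. The half-space $\{x:\langle x,t\rangle\ge L\}$ is disjoint from its reflection, so the symmetry of $X$ gives $\int r\,d\sigma\ge q/2$. Apply Lemma 7(ii) with $a=q/2$ and $d=4n$.

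**(b)** Write $R_j=\operatorname{conv}(X_1,\dots,X_j)$. We first show that
$$\mathbb P(x\notin R_N)\le e^{-nI(N\alpha/n)}\qquad\text{for each }x\in T_\alpha.\tag{6}$$
This is essentially [HLO, Proposition 13], and we follow their argument.

Let $y_j$ be the point of $R_j$ nearest to $x$, and let $b_j=\mathbb P(y_j\ne x)$. If $y_j\ne x$, then $y_j$ lies in a supporting hyperplane of $R_j$. By Carathéodory's theorem it is a convex combination of at most $n$ sample points, and deleting any other point leaves it unchanged. Exchangeability gives, for $j>n$,
$$(j-n)b_j\le j\,\mathbb P(y_j=y_{j-1}\neq x).$$
The last event forces $\langle X_j-x,x-y_{j-1}\rangle<0$, which has conditional probability at most $1-\alpha$. Hence $(j-n)b_j\le j(1-\alpha)b_{j-1}$, and (4) yields (6).

Now translate so that $c=0$. Suppose $(1-\varepsilon)y\notin R_N$ for some $y\in T_\alpha$. Choose $t$ with $\max_i\langle X_i,t\rangle<(1-\varepsilon)\langle y,t\rangle$. Then
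$$(1-\varepsilon)y+\varepsilon\{w\in T_\alpha:\langle w,t\rangle\ge0\}\subset T_\alpha\setminus R_N.$$
By Grünbaum's inequality [G], a half-space containing the centroid of a convex body contains at least a fraction $1/e$ of its volume. So $R_N$ misses at least a fraction $\varepsilon^n/e$ of $T_\alpha$, measured in its affine hull. Fubini's theorem, (6) and Markov's inequality give the first bound.

For the second bound we use the theorem of Naszódi, Nazarov and Ryabogin [NNR]. For every convex body $K\subset\mathbb R^k$ with centroid $0$ and every $0<\varepsilon<1/2$, there is a polytope between $(1-\varepsilon)K$ and $K$ with at most $C^k\varepsilon^{-(k-1)/2}$ vertices. Enlarging $C$ extends this to all $\varepsilon<1$. Apply it to $T_\alpha$ in its affine hull, and sum (6) over the vertices. $\square$

## 6. Optimality: proof of Theorem 2

Theorem 1(a) gives $\rho_*(\lambda)>0$ for $\lambda>1$.

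Let $\lambda\ge3$. Decreasing $q$ increases $Q$, so we may assume $Nq=\lambda n$. Apply Theorem 1(c) with $\varepsilon=(2C\lambda^3e^{-\lambda})^2$; if this number is at least $1$, there is nothing to prove. The failure probability is at most $2^{-n}$, which gives the upper bound on $1-\rho_*(\lambda)$.

For the converse statements we exhibit symmetric vectors for which even the inclusion $P_N\supset\rho D_q$ fails.

**The threshold.** Let $X=\xi g$, where $g$ is standard Gaussian in $\mathbb R^n$ and $\xi$ is an independent Bernoulli variable with mean $q'>q$. Then $D_q$ is a ball of positive radius. If fewer than $n$ sample points are nonzero, then $P_N$ contains no positive multiple of $D_q$.

Take $N=2n$, $q=1/2$ and $q'$ sufficiently close to $q$. This event then has probability at least $1/4$, so $\rho_*(\lambda)=0$ for $\lambda\le1$. More generally, for any $N,q$ with $Nq<n$, Chernoff's bound shows that its probability is at least $1-2e^{-nI(Nq/n)}$ when $q'$ is close enough to $q$.

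**The exponent.** Fix $0<\varepsilon<\frac12e^{-2\lambda}$, and write $1-\varepsilon=\cos\phi$ with $0<\phi<\pi/2$. For a unit vector $u$, the set $\{y\in S^{n-1}:|\langle y,u\rangle|>1-\varepsilon\}$ has normalized measure
$$\frac{\int_0^\phi\sin^{n-2}\psi\,d\psi}{\int_0^{\pi/2}\sin^{n-2}\omega\,d\omega}\le\sin^{n-1}\phi\le(2\varepsilon)^{(n-1)/2},$$
by the substitution $\sin\psi=\sin\phi\sin\omega$. A greedy choice therefore gives $J=\lceil(2\varepsilon)^{-(n-1)/2}\rceil$ unit vectors $u_l$ with $|\langle u_l,u_{l'}\rangle|\le1-\varepsilon$ for $l\ne l'$.

Let $q=\lambda n/N$, with $N$ so large that $Jq\le1$ and $(1-q)^N\ge\frac12e^{-\lambda n}$. Let $X$ take each of the values $\pm u_l$ with probability $q/2$, and the value $0$ otherwise. Then every $u_l$ lies in $D_q$. If neither $u_l$ nor $-u_l$ is sampled, then $\max_i|\langle X_i,u_l\rangle|\le1-\varepsilon$, so $\rho u_l\notin P_N$ for every $\rho>1-\varepsilon$.

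The number of unsampled pairs has mean $b=J(1-q)^N$ and second moment at most $b+b^2$. It is therefore positive with probability at least $b/(1+b)$. By the choice of $\varepsilon$, we have $b\to\infty$ as $n\to\infty$. Hence $\rho_*(\lambda)\le1-\varepsilon$. $\square$

The same examples show that the constants in Theorem 3(b) are optimal. In the second example, give each atom $\pm u_l$ mass $\alpha$ and count the unsampled $u_l$. In the first, take $\mathbb E\xi=2\alpha'$ with $\alpha'$ slightly larger than $\alpha<1/2$. By Wendel's formula [W], the origin is interior to the convex hull of $k\ge1$ Gaussian points with probability $\mathbb P(\mathrm{Bin}(k-1,\frac12)\ge n)$. So $R_N$ contains a neighbourhood of $0$ with probability at most $\mathbb P(\mathrm{Bin}(N,\alpha')\ge n)$. This is exponentially small when $N\alpha'\le(1-\delta)n$.

## 7. Proof of Theorem 4

It suffices to treat $t$ in a fixed ball $B$, since the failure events increase with $B$. Put
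$$\eta=\varepsilon/10,\qquad m=\lceil\log_2(1/\eta)\rceil,\qquad d=mn,\qquad s=\eta(1-2\eta).$$
If $\eta N<d$, then $N\le\Delta$ and there is nothing to prove. Assume $\eta N\ge d$.

Let $\xi_i$ be independent Bernoulli variables with mean $\eta$, independent of the sample. Use the basic example for the thinned vectors $\xi_iX_i$. Write $V$ for the resulting body $V_N$, and $\nu$ for the uniform probability measure on $V^m$. We keep the notation $r(z)=\mathbb P(X\text{ rejects }z)$, so a thinned vector rejects $z$ with probability $\eta r(z)$. Lemma 7(i) with $k=\lceil\eta N\rceil\le2\eta N$ gives
$$\mathbb E\int e^{sNr(z)}\,d\nu(z)\le\binom Nd\Big/\binom kd\le(e/\eta)^d.\tag{7}$$

We claim that for every finite measure $\mu$ on $\mathbb R^n$ and every $t\in B$,
$$\int e^{\mu\{x:\,x\text{ rejects }z\}}\,d\nu(z)\ge\mathbf 1\{t\in V\}\;\eta^d\,e^{(1-\eta)\mu\{x:\,|\langle x,t\rangle|>1+\varepsilon\}}.\tag{8}$$
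Indeed, let $t\in V$ and $\theta=1/(1+\varepsilon)$, and let $\sigma$ be uniform on $(\theta t+(1-\theta)V)^m$. Since $1-\theta\ge\eta$, we have $\eta^d\sigma\le\nu$. By Lemma 5(ii), each $x$ with $|\langle x,t\rangle|>1+\varepsilon$ rejects a $\sigma$-random point with probability at least $1-2^{-m}\ge1-\eta$. Jensen's inequality gives (8).

**First inequality.** In (8), take $\mu$ to be $sN$ times the law of $X$, and average over the $\xi_i$ only. The indicator averages to $(1-\eta)^{\widehat F(t,1)}$. The averaged left side does not depend on $t$. By (7) and Markov's inequality, it is at most $(e/\eta)^de^u$ with probability at least $1-e^{-u}$. On that event, for all $t\in B$,
$$(1-\eta)s\,F(t,1+\varepsilon)\le\widehat F(t,1)\log\frac1{1-\eta}+d\log\frac e{\eta^2}+u.\tag{9}$$

**Second inequality.** Now construct $V$ and $\nu$ from an independent copy of the thinned sample, and take $\mu=\log(1+s)\sum_{i\le N}\delta_{X_i}$. For fixed $z$,
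$$\mathbb E\,e^{\mu\{x:\,x\text{ rejects }z\}}=(1+sr(z))^N\le e^{sNr(z)}.$$
So the left side of (8) again has expectation at most $(e/\eta)^d$.

Average (8) over the independent copy only. The indicator averages to $(1-\eta F(t,1)/N)^N\ge(1-\eta)^{F(t,1)}$. By Markov's inequality, with probability at least $1-e^{-u}$, for all $t\in B$,
$$(1-\eta)\log(1+s)\,\widehat F(t,1+\varepsilon)\le F(t,1)\log\frac1{1-\eta}+d\log\frac e{\eta^2}+u.\tag{10}$$

The coefficients on the left of (9) and (10) are both at least $\eta(1-4\eta)$. Moreover,
$$\frac{\log(1/(1-\eta))}{\eta(1-4\eta)}\le\frac1{1-5\eta}\le1+\varepsilon,\qquad\frac{d\log(e/\eta^2)+u}{\eta(1-4\eta)}\le\Delta .$$
This proves the theorem. $\square$
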